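\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mast}{\mathcal{M}^\ast}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cn}[1]{[\mkern-2mu[#1]\mkern-2mu]}
\newcommand{\mx}[1]{\|#1\|_{\max}}
\newcommand{\rs}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|_\infty}
\DeclareMathOperator{\patt}{patt}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
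\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Dimension-Free Pattern Recovery]{Dimension-Free Pattern Recovery with Atomic Norms: The Optimal Deviation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how far the sample covariance matrix may deviate from the true one before a log-determinant estimator with a polyhedral atomic-norm penalty loses the pattern of the precision matrix. The entrywise threshold of Graczyk, Ko{\l}odziejek, Nakashima and Wilczy\'nski can decay like a power of the dimension $p$, even when the degree and the condition number are bounded. We prove a threshold that is never smaller, holds under a weaker irrepresentability condition, and does not have this decay. For the graphical lasso with bounded eigenvalues, degree $d$, irrepresentability margin $\alpha$ and smallest edge weight $\theta$, it has order $\min\{\alpha^2/d^3,\alpha\theta/d\}$. An explicit construction shows that this order is optimal, whatever the tuning parameter, for all $\theta\lesssim d^{-1/2}$ and $\log p\gtrsim\log^2d$. The worst-case sample size for sign recovery is therefore of exact order $(d^6\alpha^{-4}+d^2\alpha^{-2}\theta^{-2})\log p$.
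\end{abstract}

\maketitle

\section{Introduction}

A polyhedral penalty added to the Gaussian likelihood gives the estimated precision matrix a discrete structure, called its pattern. For the graphical lasso (GLASSO) of \citet{YL} and \citet{FHT}, the pattern is the signed graph. For SLOPE and fused penalties it also records equalities between edge weights. The basic guarantee for GLASSO is due to \citet{RWRY}. Under an irrepresentability condition, the signs are recovered once the sample covariance matrix is entrywise close to the true covariance matrix $\Sigma^\ast$.

\citet{GKNW} extended this guarantee to all polyhedral atomic norms and enlarged the admissible deviation. They also found a gap in the earlier proof, whose repair makes the threshold quadratic, rather than linear, in the irrepresentability margin. Theirs is the strongest non-asymptotic result that we know of for this class of estimators. The later analysis of graphical SLOPE by \citet{Hejny} keeps the dimension fixed.

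Both entrywise thresholds deteriorate with the largest absolute row sum of $\Sigma^\ast$. For a sparse and well-conditioned precision matrix, this row sum can be a power of the dimension, and the resulting sample size is then a power of the dimension too. Analyses that use eigenvalues instead, such as those of \citet{Rothman} and \citet{LSRC}, involve the total number of edges. We show that the eigenvalues and the degree are enough, and we determine the exact dependence on the degree.

\subsection{Problem setup}

Let $X$ be a centered random vector in $\R^p$ with positive definite covariance matrix $\Sigma^\ast$, and let $K^\ast=(\Sigma^\ast)^{-1}$. From $n$ independent copies we form $\hat\Sigma=n^{-1}\sum_iX^{(i)}(X^{(i)})^\top$ and, for $\lambda>0$,
\begin{equation}\label{eq:est}
\hat K=\argmin_{K\succ0}\bigl\{\tr(\hat\Sigma K)-\log\det K+\lambda\pen(K)\bigr\},
\qquad \pen(K)=2\|(K_{ij})_{i>j}\|_\diamond .
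\end{equation}
Here $\|\cdot\|_\diamond$ is a polyhedral atomic norm, that is, the gauge of a polytope with the origin in its interior. The $\ell_1$ norm gives GLASSO.

We write $\mx{\cdot}$ for the largest absolute entry, $\rs{\cdot}$ for the largest absolute row sum, and $\|\cdot\|$ for the spectral or Euclidean norm. The letters $c,C$ denote positive absolute constants that may change from line to line.

\subsection{Contributions of the paper}

\emph{A dimension-free recovery theorem.}
Theorem~\ref{thm:main} covers every polyhedral atomic norm and contains the main theorem of \citet{GKNW}. It does not require their face-stability threshold to be positive, and it replaces their constant $\eta$ by two spectral constants. For well-conditioned patterns of degree $d$, these are $O(d^3)$ and $O(d^{3/2})$. On a tree of bounded degree, the sufficient sample size for GLASSO and for SLOPE falls from at least order $p^{2/3}\log p$ to order $\log p$ (Example~\ref{ex:tree}).

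\emph{A matching lower bound.}
Theorem~\ref{thm:lower} shows that the new threshold is attained, up to a constant factor, by the $\ell_1$ penalty. This holds simultaneously in the degree, the margin and the signal strength, for deterministic perturbations and for Gaussian samples. In particular, GLASSO can need order $d^6\log p$ observations on a well-conditioned irrepresentable model whose edge weights are all at least of order $d^{-1/2}$. The theorem also shows that the correction of \citet{RWRY} made by \citet{GKNW} cannot be avoided.

\emph{Relation to earlier methods.}
The witness and fixed-point scheme comes from \citet{RWRY}, and we use it in the coordinates of \citet{GKNW}. Our form of the irrepresentability condition is the pre-certificate condition of \citet{VPF}. The new ingredients are the bounds of Lemma~\ref{lem:curv} and the construction in the Appendix.

\subsection{Structure of the paper}

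Section~\ref{sec:pre} defines the quantities that enter the threshold. Section~\ref{sec:main} states the results and compares them with earlier work. Section~\ref{sec:road} proves them, apart from two lemmas on explicit models, which are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Notion of pattern}

We equip the space $\mathrm{Sym}(p)$ of symmetric matrices with the trace inner product and an auxiliary norm $\cn{\cdot}$. Following \citet[Section~2]{GKNW}, we write $\patt(K)=\patt(K')$ if $\partial\pen(K)=\partial\pen(K')$. The set $\F=\partial\pen(K^\ast)$ is a polytope of matrices with zero diagonal. The pattern subspace $\Mast$ is the orthogonal complement of its direction space. It contains $K^\ast$ and all diagonal matrices.

The objective in \eqref{eq:est} is strictly convex, so $\hat K\succ0$ is its unique minimizer if and only if
\begin{equation}\label{eq:kkt}
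\hat K^{-1}=\hat\Sigma+\lambda\Pi\quad\text{for some }\Pi\in\partial\pen(\hat K).
\end{equation}

\subsection{Stability thresholds}

Let $\Gamma^\ast\Delta=\Sigma^\ast\Delta\Sigma^\ast$, and let $\Q$ be the projection onto $\Gamma^\ast\Mast$ along $(\Mast)^\perp$. It maps $\F$ to a single point $\Pi^\ast$ of the affine hull of $\F$.

\begin{definition}\label{def:margin}
A number $\tau>0$ is a \emph{certificate margin} if $\Pi^\ast+V\in\F$ for all $V\in(\Mast)^\perp$ with $\cn V\le\tau$.
\end{definition}

Such a number exists exactly when $\Pi^\ast$ lies in the relative interior of $\F$. We also use the pattern-stability threshold of \citet{GKNW},
\[
\zeta=\inf\{\cn{\Gamma^\ast\Delta}\colon \Delta\in\Mast,\ \patt(K^\ast+\Delta)\ne\patt(K^\ast)\}>0.
\]

\subsection{Curvature constants}

If $K^\ast+\Delta\succ0$, two applications of the resolvent identity give
\begin{equation}\label{eq:R}
(K^\ast+\Delta)^{-1}=\Sigma^\ast-\Gamma^\ast\Delta+R(\Delta),\qquad
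R(\Delta)=\Sigma^\ast\Delta(K^\ast+\Delta)^{-1}\Delta\Sigma^\ast .
\end{equation}

\begin{definition}
Positive numbers $(\kappa,\sigma)$ form a \emph{curvature pair} if, whenever $\Delta\in\Mast$ and $\cn{\Gamma^\ast\Delta}\le t<1/\sigma$, we have $K^\ast+\Delta\succ0$ and $\cn{R(\Delta)}\le\kappa t^2/(1-\sigma t)$.
\end{definition}

With $\Delta$ ranging over $\{\Delta\in\Mast\colon\cn{\Gamma^\ast\Delta}\le1\}$, put
\[
\sigma_\diamond=\max\|(\Sigma^\ast)^{1/2}\Delta(\Sigma^\ast)^{1/2}\|,\qquad
\kappa_\diamond=\max\{\cn V\colon0\preceq V\preceq\Sigma^\ast\Delta\Sigma^\ast\Delta\Sigma^\ast\}.
\]
Lemma~\ref{lem:curv} shows that $(\kappa_\diamond,\sigma_\diamond)$ is always a curvature pair.

\section{Main results}\label{sec:main}

\subsection{Main theorem}

Let $q$, $q'$ and $c_\ast$ be positive upper bounds for the operator norms of $\Q$ and $I-\Q$ induced by $\cn\cdot$, and for $\cn{\Pi^\ast}$, respectively.

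\begin{theorem}\label{thm:main}
Let $\tau$ be a certificate margin, let $(\kappa,\sigma)$ be a curvature pair, and set $M=\tau/(q\tau+q'c_\ast)$.
\begin{enumerate}
\item[(i)] Let $0<t\le\zeta$, $t<1/\sigma$ and $\lambda=q'Mt/\tau$. If
\[
\cn{\hat\Sigma-\Sigma^\ast}<\delta(t):=Mt-\frac{\kappa t^2}{1-\sigma t},
\]
then $\patt(\hat K)=\patt(K^\ast)$ and $\cn{\Gamma^\ast(\hat K-K^\ast)}<t$. Moreover, $\delta(t)\ge Mt/2$ for $t\le M/(2\kappa+M\sigma)$.
\item[(ii)] Let $\cn\cdot=\mx\cdot$. Suppose that the eigenvalues of $K^\ast$ lie in $[1/\Lambda,\Lambda]$ and that the matrices in $\Mast$ have at most $d$ nonzero entries per row. Then, for $(\kappa,\sigma)=(\kappa_\diamond,\sigma_\diamond)$ and a suitable $t$,
\begin{equation}\label{eq:free}
\delta(t)\ge\min\left\{\frac{M^2}{6\min\{\Lambda^7d^3,\Lambda p\}},\ \frac{M\zeta}{2}\right\}.
\end{equation}
\end{enumerate}
\end{theorem}

If the penalty has a positive multiple of the $\ell_1$ norm as a summand, one can take for $d$ the largest number of nonzero entries in a row of $K^\ast$. This covers GLASSO, SLOPE with positive weights, and sparse fused penalties.

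\begin{remark}[Comparison with the earlier main theorem]\label{rem:comp}
Let $f$ be the orthogonal projection of $\F$ onto $\Mast$. The face-stability threshold $\tau_\diamond$ of \citet{GKNW} is the largest $\tau$ in Definition~\ref{def:margin} when $\Pi^\ast$ is replaced by $f$. They assume $\tau_\diamond>0$ and $\cn{\Pi^\ast-f}\le(1-\alpha)\tau_\diamond$. Then $\alpha\tau_\diamond$ is a certificate margin, and we may take $c_\ast=qc_\diamond$, where $c_\diamond\ge\cn f$ is their comparison constant. Their residual bound says that $(\eta,\eta)$ is a curvature pair, where $\eta$ bounds the operator norm of $\Sigma^\ast\Delta\otimes I_p$ for $\Delta\in\Mast$ with $\cn{\Gamma^\ast\Delta}\le1$. With these choices, part~(i) at the best $t$ is their theorem, and its threshold is at most $M^2/(4\eta)$.

For the entrywise norm, Lemma~\ref{lem:curv} gives $\kappa_\diamond,\sigma_\diamond\le\eta$, so our constants are never worse. On the other hand, the choice $\Delta=I_p$ shows that, for every penalty,
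\begin{equation}\label{eq:eta}
\eta\ge\rs{\Sigma^\ast}/\|\Sigma^\ast\|^2 .
\end{equation}
Thus no choice of $\eta$ removes the row sums of $\Sigma^\ast$ from the earlier threshold.
\end{remark}

\subsection{Finite sample theory}

If $\max_j\|X_j\|_{\psi_2}\le\nu$, Bernstein's inequality \citep[Theorem~2.8.1]{Ver} and a union bound give
\begin{equation}\label{eq:bern}
\mathbb P\bigl(\mx{\hat\Sigma-\Sigma^\ast}\ge s\bigr)\le2p^2\exp\bigl(-cn\min\{s^2/\nu^4,s/\nu^2\}\bigr).
\end{equation}

\begin{corollary}\label{cor:n}
In the setting of Theorem~\ref{thm:main}(ii), let $\delta$ be the right-hand side of \eqref{eq:free}. If $n\ge C\max\{\nu^4/\delta^2,\nu^2/\delta\}\log p$, the pattern is recovered with probability at least $1-1/p$.
\end{corollary}

\subsection{GLASSO specialization and comparison with previous results}

Let $S$ be the support of $K^\ast$, and identify $\Gamma^\ast$ with $\Sigma^\ast\otimes\Sigma^\ast$. Let $\mathcal G_p(d,\alpha,\theta,\Lambda)$ be the class of $p\times p$ precision matrices with eigenvalues in $[1/\Lambda,\Lambda]$, at most $d$ nonzero entries per row, all nonzero off-diagonal entries at least $\theta$ in absolute value, and
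\begin{equation}\label{eq:irr}
\rs{\Gamma^\ast_{S^cS}(\Gamma^\ast_{SS})^{-1}}\le1-\alpha .
\end{equation}
The last condition is that of \citet{RWRY}. Put
\[
\delta_0=\min\{\alpha^2/d^3,\ \alpha\theta/d\}.
\]

\begin{theorem}[$\ell_1$ penalty]\label{thm:upper}
Let $K^\ast\in\mathcal G_p(d,\alpha,\theta,\Lambda)$ and $\lambda=(2-\alpha)\delta_0/(12\Lambda^7\alpha)$. If $\mx{\hat\Sigma-\Sigma^\ast}<\delta_0/(24\Lambda^7)$, then $\sign(\hat K)=\sign(K^\ast)$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
There are absolute constants $c,C,d_0,\Lambda_0$ with the following property. Let
\[
d\ge d_0,\quad\Lambda\ge\Lambda_0,\quad0<\alpha\le\tfrac12,\quad0<\theta\le cd^{-1/2},\quad\log p\ge C\log^2d .
\]
Then some $K^\ast\in\mathcal G_p(d,\alpha,\theta,\Lambda)$ satisfies both statements below.
\begin{enumerate}
\item[(i)] There is a matrix $\hat\Sigma\succ0$ with $\mx{\hat\Sigma-\Sigma^\ast}\le C\delta_0$ for which $\sign(\hat K)\ne\sign(K^\ast)$ for every $\lambda>0$.
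\item[(ii)] If $X$ is Gaussian and $n\le c\,\delta_0^{-2}\log p$, then with probability at least $1-3/p$ we have $\sign(\hat K)\ne\sign(K^\ast)$ for every $\lambda>0$.
\end{enumerate}
\end{theorem}

By \eqref{eq:bern}, for fixed $\Lambda$ and parameters in this range, the Gaussian sample size that GLASSO needs on $\mathcal G_p(d,\alpha,\theta,\Lambda)$ is therefore
\[
n\asymp\Bigl(\frac{d^6}{\alpha^4}+\frac{d^2}{\alpha^2\theta^2}\Bigr)\log p .
\]
The lower bound applies also to data-dependent and oracle choices of $\lambda$. Since Theorem~\ref{thm:upper} is a special case of Theorem~\ref{thm:main}, the powers in the term $M^2/d^3$ of \eqref{eq:free} cannot be improved.

\begin{remark}[Scope]
A row with $d$ nonzero entries forces $\theta\le\Lambda/\sqrt{d-1}$, so the range of $\theta$ is complete up to a constant. Some lower bound on $p$ is needed, because \eqref{eq:free} improves when $p\ll d^3$. We do not know whether $p\ge d^C$ would suffice. The dependence on $\Lambda$ is not optimized, and we do not claim optimality for each individual model or penalty.
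\end{remark}

\begin{remark}[Dependence on $\alpha$]
For fixed $d$ and $\theta$, the matrix in Theorem~\ref{thm:lower} is block diagonal with well-conditioned blocks of bounded size. Hence $\rs{\Sigma^\ast}$ and $\rs{(\Gamma^\ast_{SS})^{-1}}$ stay bounded as $\alpha\to0$, while the tolerated deviation is $O(\alpha^2)$. The threshold linear in $\alpha$, whose proof was found incomplete in \citet[Section~3.4]{GKNW}, is therefore false in general.
\end{remark}

\begin{example}\label{ex:tree}
On the complete $8$-ary tree of depth $h$, let $\Sigma^\ast_{xy}=\varrho^{\,\mathrm{dist}(x,y)}$ with $\varrho=1/4$. Then $K^\ast$ is supported on the tree, with edge weights $-4/15$ and $d=10$. This is an autoregression whose coefficient matrix has norm $2^{-1/2}$ and whose innovations have variance $1$ or $15/16$, so we may take $\Lambda=12$. The row of the root sums to at least $2^h\ge p^{1/3}/2$. By \eqref{eq:eta}, the earlier entrywise threshold is $O(p^{-1/3})$ for every penalty. Ours is bounded below independently of $p$ in the following two cases.

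\emph{GLASSO.} In the inverse of a matrix supported on the tree, the entry at distance $k$ is the product of the $k$ edge entries along the path, divided by the $k-1$ interior diagonal entries. Differentiating, we find that the row sums in \eqref{eq:irr} are $k\varrho^{k-1}+(k-1)\varrho^k\le9/16$ for $k\ge2$. Theorem~\ref{thm:upper} applies with $\alpha=7/16$.

\emph{SLOPE.} Give the first $(p-1)/2$ weights the value $1$ and the others the value $1/2$. Then $\F$ consists of the matrices with edge entries in $[-1,-1/2]$ of mean $-3/4$, and with other off-diagonal entries in $[-1/2,1/2]$. The elements of $\Mast$ are $D+uJ$, with $D$ diagonal and $J$ the adjacency matrix, so $\zeta\ge c$. The matrix $-\frac34\partial_\varrho\Sigma^\ast$ lies in $\Gamma^\ast\Mast$ and in $\F$, so it equals $\Pi^\ast$. Its entries are $-3/4$ on edges and at most $3/8$ in absolute value elsewhere, which gives $\tau=1/8$.

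It remains to bound $\Q$. Let $\mx V\le1$ and $\Q V=\Gamma^\ast\Delta$ with $\Delta=D+uJ$. The identity $\tr(\Delta\,\Gamma^\ast\Delta)=\tr(\Delta V)$ bounds the Frobenius norm of $\Delta$ by $C\sqrt p$, so $|u|\le C$. The matrices $\Q V$ and $V$ have the same diagonal, and the inverse of $(\varrho^{2\,\mathrm{dist}(x,y)})$ has bounded row sums. Hence $D$ is bounded, and we may take $q,q'\le C$.
\end{example}

\section{Roadmap to the proofs}\label{sec:road}

\subsection{The basic bounds}

\begin{lemma}\label{lem:col}
If $\Sigma\succ0$ and $\Delta$ is symmetric with at most $d$ nonzero entries per row, then $\|\Delta\|\le\rs\Delta\le d\,\|\Sigma^{-1}\|\,\mx{\Sigma\Delta}$.
\end{lemma}

\begin{proof}
Every column $u$ of $\Delta$ satisfies
\[
\|u\|_1^2\le d\|u\|^2\le d\|\Sigma^{-1}\|\,u^\top\Sigma u\le d\|\Sigma^{-1}\|\,\|u\|_1\mx{\Sigma\Delta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:curv}
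The pair $(\kappa_\diamond,\sigma_\diamond)$ is a curvature pair. For the entrywise norm, $\kappa_\diamond,\sigma_\diamond\le\min\{\eta,p\|K^\ast\|\}$. In the setting of Theorem~\ref{thm:main}(ii), also
\[
\sigma_\diamond\le\Lambda^2d\,\rs{K^\ast}\le\Lambda^3d^{3/2},\qquad\kappa_\diamond\le\Lambda\sigma_\diamond^2\le\Lambda^7d^3 .
\]
\end{lemma}

\begin{proof}
If $\cn{\Gamma^\ast\Delta}\le t<1/\sigma_\diamond$, then $K^\ast+\Delta\succeq(1-\sigma_\diamond t)K^\ast$. By \eqref{eq:R},
\[
0\preceq(1-\sigma_\diamond t)R(\Delta)\preceq\Sigma^\ast\Delta\Sigma^\ast\Delta\Sigma^\ast,
\]
which proves the first claim.

Now let $Y=\Gamma^\ast\Delta$ with $\Delta\in\Mast$ and $\mx Y\le1$. The largest entry of a positive semidefinite matrix lies on its diagonal. Hence $\kappa_\diamond$ is the largest possible diagonal entry of $\Sigma^\ast\Delta Y=YK^\ast Y$, while $\sigma_\diamond$ is the largest possible spectral radius of $\Sigma^\ast\Delta=YK^\ast$. Both are at most $\eta$, because $\rs{\Sigma^\ast\Delta}\le\eta$, and both are at most $p\|K^\ast\|$. Next, $\mx{\Sigma^\ast\Delta}\le\rs{K^\ast}\le\Lambda\sqrt d$, so Lemma~\ref{lem:col} gives the bound on $\sigma_\diamond$. Finally, $YK^\ast Y\preceq\sigma_\diamond^2\Sigma^\ast$.
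\end{proof}

\subsection{Fixed-point argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E=\hat\Sigma-\Sigma^\ast$. On the closed ball of radius $t$ in $\Gamma^\ast\Mast$, consider the continuous map
\[
\Gamma^\ast\Delta\longmapsto\Q(R(\Delta)-E)-\lambda\Pi^\ast\in\Gamma^\ast\Mast .
\]
On this ball $\cn{R(\Delta)-E}<Mt$, so the image has norm less than $qMt+\lambda c_\ast=t$. Brouwer's theorem provides a fixed point $\Gamma^\ast\Delta$. Its norm is less than $t\le\zeta$, so $K^\ast+\Delta$ is positive definite and has the pattern of $K^\ast$. By \eqref{eq:R},
\[
\lambda^{-1}\bigl((K^\ast+\Delta)^{-1}-\hat\Sigma\bigr)=\Pi^\ast+\lambda^{-1}(I-\Q)(R(\Delta)-E).
\]
The last term lies in $(\Mast)^\perp$ and has norm at most $q'Mt/\lambda=\tau$. The right-hand side thus belongs to $\F=\partial\pen(K^\ast+\Delta)$, and \eqref{eq:kkt} gives $\hat K=K^\ast+\Delta$. If $t\le M/(2\kappa+M\sigma)$, then $\kappa t/(1-\sigma t)\le M/2$. This proves (i).

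For (ii), take $t=\min\{\zeta,M/(2\kappa_\diamond+M\sigma_\diamond)\}$, and use Lemma~\ref{lem:curv} and $M\le1/q\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Here $(\Q V)_S=V_S$ and $(\Q V)_{S^c}=\Gamma^\ast_{S^cS}(\Gamma^\ast_{SS})^{-1}V_S$. We may therefore take $q=c_\ast=1$, $q'=2-\alpha$ and $\tau=\alpha$, so that $M=\alpha/2$. Since $\Delta=K^\ast(\Gamma^\ast\Delta)K^\ast$, we have $\zeta\ge\theta/(\Lambda^2d)$. The number $t=\delta_0/(6\Lambda^7\alpha)$ is at most $\zeta$ and at most $M/(2\kappa_\diamond+M\sigma_\diamond)$. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

\subsection{Two obstructions to recovery}

From now on the penalty is $\ell_1$. Fix a small absolute constant $\varepsilon\le1/10$, to be specified in the Appendix. A pair $(\lambda,E)$ is \emph{compatible} with a matrix $K\succ0$ if $\mx E\le\varepsilon\lambda$ and \eqref{eq:kkt} holds for $\hat\Sigma=K^{-1}+E$ and some $\hat K\succ0$ with the signs of $K$. In the next two lemmas, $N$ is a sufficiently large power of three.

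\begin{lemma}[Curvature block]\label{lem:block}
For $0<\alpha\le1/2$ there is a matrix $K^{(N)}\in\mathcal G_m(15N,\alpha,cN^{-1/2},C)$, with $\log m\le C\log^2N$, that has the following properties. It has vertices $a,a',b_1,b_2$ of unit variance, and $ab_1$ is an edge. For $z=e_a-\frac{1-\alpha}2(e_{b_1}+e_{b_2})$, the variable $z^\top X$ has variance at least $1/2$ and is uncorrelated with $X_{a'}$. Every compatible pair with $\lambda\le\varepsilon N^{-2}$ satisfies
\begin{equation}\label{eq:key}
cN^3\lambda^2\le\alpha\lambda+z^\top Ee_{a'} .
\end{equation}
\end{lemma}

\begin{lemma}[Signal block]\label{lem:signal}
For $0<\theta\le1/(12\sqrt N)$ there is a matrix of size $N+2$, with eigenvalues in $[1/3,3]$ and all off-diagonal entries at least $\theta$ in absolute value, for which every compatible pair has $\lambda\le C/N$. If in addition $\lambda\le N^{-2}$, then $\lambda\le100\,\theta/N$.
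\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $N$ be the largest power of three with $15N\le d$, and let $N_0$ be a large fixed power of three. The matrix $K^\ast$ is block diagonal. Its blocks are one copy of $K^{(N')}$ for each power of three $N'\in[N_0,N)$, then $r=\lfloor\sqrt p\rfloor$ copies of $K^{(N)}$, and one signal block. The remaining vertices, at least $p/2$ in number, are isolated and have variance $v$, a large absolute constant. Condition \eqref{eq:irr} holds for a block diagonal matrix if it holds for each block, so $K^\ast\in\mathcal G_p(d,\alpha,\theta,\Lambda_0)$.

Let $E=\hat\Sigma-\Sigma^\ast$, and suppose that the signs are recovered for some $\lambda$. By \eqref{eq:kkt},
\begin{equation}\label{eq:iso}
\lambda\ge|E_{xy}|\quad\text{for all distinct isolated }x,y .
\end{equation}
We claim that if $|E_{xy}|\le\varepsilon\lambda$ for all non-isolated $x,y$, then
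\begin{equation}\label{eq:claim}
-z^\top Ee_{a'}\le C\delta_0\quad\text{in each of the $r$ copies of }K^{(N)} .
\end{equation}
Indeed, $(\lambda,E)$ then restricts to a compatible pair on each of these blocks. Lemma~\ref{lem:signal} gives $\lambda\le C/N\le\varepsilon N_0^{-2}$ when $d_0$ is large. If $\lambda\le\varepsilon N'^{-2}$ for a power of three $N'\in[N_0,N)$, then \eqref{eq:key} for $K^{(N')}$ gives $\lambda\le CN'^{-3}\le\varepsilon(3N')^{-2}$, because $N_0$ is large. By induction, $\lambda\le\varepsilon N^{-2}$. Both lemmas now apply with parameter $N$, and
\[
-z^\top Ee_{a'}\le\alpha\lambda-cN^3\lambda^2\le\min\Bigl\{\frac{\alpha^2}{4cN^3},\frac{100\,\alpha\theta}{N}\Bigr\}.
\]
This is \eqref{eq:claim}.

(i) Let $E$ equal $s$ at one pair of isolated vertices, $-\varepsilon s$ at the pair $aa'$ of one copy of $K^{(N)}$, and zero elsewhere. Recovery implies $\lambda\ge s$ by \eqref{eq:iso}, and then $\varepsilon s\le C\delta_0$ by \eqref{eq:claim}. Take $s=2C\delta_0/\varepsilon$. Since $\|E\|=s$, the matrix $\hat\Sigma$ is positive definite when $d_0$ is large.

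(ii) Put $u=\sqrt{\log p/n}$. Let $\xi,\xi'$ be independent standard Gaussian vectors in $\R^n$. The Paley--Zygmund inequality gives $\mathbb P(\|\xi\|^2\ge n/2)\ge1/12$. For large $p$, a standard Gaussian variable exceeds $\frac12\sqrt{\log p}$ with probability at least $p^{-1/4}$. Conditioning on $\xi$, we obtain $\mathbb P(\xi^\top\xi'/n\ge u/3)\ge p^{-1/4}/12$. Among $r$ independent trials, this event occurs at least once with probability at least $1-1/p$. Hence each of the following events has probability at least $1-1/p$:
\[
|E_{xy}|\ge vu/3\ \text{ for some isolated }x\ne y,\qquad
-z^\top Ee_{a'}\ge u/5\ \text{ in some copy of }K^{(N)}.
\]

Suppose that $n\ge\log p$. By \eqref{eq:bern}, with probability at least $1-1/p$ we have $|E_{xy}|\le C_1u$ for all non-isolated $x,y$, where $C_1$ does not depend on $v$. Take $v\ge3C_1/\varepsilon$. On the three events, recovery implies \eqref{eq:claim}, so $u\le5C\delta_0$. This is false when $n\le c\,\delta_0^{-2}\log p$.

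Suppose that $n<\log p$, and take $v>12$. On the first event, recovery requires $\lambda>4$. By Markov's inequality, with probability at least $1-2^{-r}$ some copy has $\hat\Sigma_{aa}+\hat\Sigma_{b_1b_1}\le4$. The matrices $\hat K^{-1}$ and $\hat\Sigma$ are positive semidefinite and have the same diagonal. Recovery of the edge $ab_1$ therefore gives $\lambda=|(\hat K^{-1}-\hat\Sigma)_{ab_1}|\le4$, a contradiction.\qed

\appendix
\section{Proofs}

Let $N=3^k$ and $\mathbb A=\mathbb F_3^k$. For $i,j\in\mathbb A$, put $Z_{ij}=2$ if $i\cdot j=0$, and $Z_{ij}=-1$ otherwise. The matrix $Z$ is twice the real part of the character table of $\mathbb A$. Hence
\begin{equation}\label{eq:Z}
\|Z\|\le2\sqrt N,\qquad
\sum_j\sign(Z_{ij})=\begin{cases}N,&i=0,\\-N/3,&i\ne0.\end{cases}
\end{equation}
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ and are uniform in $\alpha$.

\subsection{Proof of Lemma~\ref{lem:signal}}

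On $\mathbb A\cup\{x,y\}$, let $K_{\mathbb{AA}}=I+Z/(12\sqrt N)$, $K_{xx}=K_{yy}=1$, $K_{xy}=-\theta$, and $K_{xi}=K_{yi}=1/(4\sqrt N)$ for $i\in\mathbb A$. Then $\|K-I\|\le\frac16+\frac{\sqrt2}4+\theta\le\frac23$.

For a compatible pair, put $W=\hat K^{-1}-K^{-1}=E+\lambda\Pi$. Then $\mx W\le2\lambda$, and \eqref{eq:Z} gives $\sum_{i,j\in\mathbb A}W_{ij}\le-\lambda N^2/5$. Testing $K^{-1}+W\succ0$ on the indicator of $\mathbb A$ yields $\lambda\le15/N$. If $\lambda\le N^{-2}$, then $\|W\|^2\le CN^2\lambda^2\le C\lambda$, and
\[
0>\hat K_{xy}=-\theta-(KWK)_{xy}+O(\|W\|^2)\ge-\theta+\frac{\lambda N}{80}-C\lambda\sqrt N\ge-\theta+\frac{\lambda N}{100}.
\]
This proves the lemma.\qed

\subsection{Construction of the curvature block}

The model consists of two trees and a middle part joined to both. On the joining edges, the bias caused by the penalty grows by a factor of four every two levels, until it has order $\lambda\sqrt N$. These edges form $N\times N$ blocks, so the bias has spectral norm of order $\lambda N^{3/2}$. The trees carry its square to the entry between their roots. Irrepresentability survives because the trees and the middle part branch along different coordinates.

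Let $L$ be the largest integer with $4^L\le\varepsilon_0\sqrt N$, where the absolute constant $\varepsilon_0>0$ is fixed in the proof of Lemma~\ref{lem:base}.

\emph{Vertices.}
Write $[j]=\{1,\dots,j\}$ and $[j]'=\{1,\dots,j-1,j+1\}$. A \emph{word} of type $J$ is a map $w\colon J\to\mathbb A$, and its length is $|w|=|J|$. We use two kinds of units.
\begin{itemize}
\item An \emph{outer unit} consists of all words of type $[j]$ with $j$ even, or $[j]'$ with $j$ odd, where $0\le j\le2L$.
\item An \emph{inner unit} consists of all words of type $[j]$ with $3\le j\le2L$, or $[j]'$ with $j$ even and $4\le j\le2L$.
\end{itemize}
The words of type $[j]$ with even $j\ge4$ are the only ones that occur in both kinds. We call them \emph{shared}.

Within a unit, $y$ is a child of $x$ if it extends $x$ by one letter. Every vertex counts as its own descendant. An outer unit is a complete $N$-ary tree. In an inner unit, a word of odd length has $2N$ children. If its length is at least five, it has two parents, which are children of a common word. A word of even length has one parent and, unless its length is $2L$, has $N$ children.

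The \emph{base} has three sides $\cA,\cB,\cA'$, each made of $N$ units indexed by $\mathbb A$. The units of $\cB$ are inner and the others are outer. There are four further vertices $a,a',b_1,b_2$. The children of $a$ are the $N$ empty words of $\cA$, and those of $a'$ are the $N$ empty words of $\cA'$.

\emph{Covariance of the base.}
Let $\rho=1/(2\sqrt N)$ and $\rho'=4/\sqrt N$. For a child $y$ of $x$, put $A_{yx}=\rho$ outside $\cB$. In $\cB$, put $A_{yx}=-\rho'$ if $y$ has a primed type, and $A_{yx}=\rho'$ otherwise. All other entries of $A$ are zero. Let $\beta=(1-\alpha)/2\in[\frac14,\frac12)$, and let $\Omega$ be the identity matrix except that $\Omega_{ab_j}=\Omega_{b_ja}=\beta$ for $j=1,2$. Define
\[
T=I-A,\qquad G=T^{-1},\qquad\Sigma^0=G\Omega G^\top,\qquad K^0=T^\top\Omega^{-1}T .
\]
Thus $X=AX+\xi$, where the innovations $\xi$ have covariance $\Omega$. The column $g_x=Ge_x=e_x+\sum_yA_{yx}g_y$ is supported on the descendants of $x$.

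If $x\in\cB$ has odd length, the two paths to each grandchild cancel, so $A^2e_x=0$. On $\cB$ we therefore have $A^3=0$ and $\|A\|\le8$. Outside $\cB$ we have $\|A\|=1/2$. Hence $T,G,\Sigma^0,K^0$ have bounded spectral norms. Since $\rs A\le8/\sqrt N$,
\begin{equation}\label{eq:small}
\rs{T-I}+\rs{G-I}+\mx{\Sigma^0-\Omega}\le CN^{-1/2}.
\end{equation}
For $z=e_a-\beta(e_{b_1}+e_{b_2})$ we have
\begin{equation}\label{eq:z}
\Sigma^0z=(1-2\beta^2)g_a,\qquad\Sigma^0e_{a'}=g_{a'}.
\end{equation}
This gives the assertions about $z^\top X$ in Lemma~\ref{lem:block}.

\emph{Graph of the base.}
Its edges are the parent--child pairs, the triangle $ab_1b_2$, and all pairs within the following \emph{listed cliques}.
\begin{enumerate}
\item[(a)] For a shared word, its copies in $\cA\cup\cB$ form one clique and its copies in $\cA'\cup\cB$ form another. For any other nonempty word, its copies on one side form a clique.
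\item[(b)] A vertex $s$ forms a clique with its children if $s\in\{a,a'\}$, or if $s\in\cB$ has odd length.
\item[(c)] The pairs $\{b_1,a'\}$ and $\{b_2,a'\}$ are cliques.
\end{enumerate}
Every vertex lies in at most three listed cliques. The matrix $K^0$ is supported on this graph, where supports always include the diagonal. It vanishes on many edges, and the last step of the construction makes these entries nonzero.

\emph{Twins.}
For each listed clique $U$, choose labels $\ell\colon U\to\mathbb A$ and signs $\chi\colon U\to\{\pm1\}$ as follows. In case (a), $\ell(x)$ is the index of the unit of $x$. In case (b), $\ell$ is any map that is at most three-to-one. In case (c), $\ell=0$. We put $\chi=1$, except that $\chi(x)=(-1)^{|w|/2}$ in case (a) when $x\in\cB$ is a copy of a shared word $w$. Let
\[
(B_U)_{xy}=\chi(x)\chi(y)Z_{\ell(x)\ell(y)}/(12\sqrt N),\qquad x,y\in U .
\]
By \eqref{eq:Z}, $\|B_U\|\le1/2$. For each $U$, add a new copy $\hat U$ of $U$. With $\gamma=1/10$, define $K^{(N)}$ by the quadratic form
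\[
u_{\rm base}^\top K^0u_{\rm base}+\sum_U(u_{\hat U}-\gamma u_U)^\top(I+B_U)(u_{\hat U}-\gamma u_U).
\]
In other words, $X_{\hat U}$ is $\gamma X_U$ plus independent noise, and the base keeps the covariance $\Sigma^0$.

The substitution $u_{\hat U}\mapsto u_{\hat U}-\gamma u_U$ and its inverse have bounded norms, so the eigenvalues of $K^{(N)}$ lie in $[1/C,C]$. There are at most $CN^{2L+1}\le\exp(C\log^2N)$ vertices. The support $S$ of $K^{(N)}$ lies in the union of the base graph and the cliques $U\cup\hat U$, so each row has at most $15N$ nonzero entries.

In fact, every edge of this union has weight at least $cN^{-1/2}$ in absolute value. This is clear for edges at a twin. On the base, $K^{(N)}_{xy}=K^0_{xy}+\gamma^2\sum_{U\ni x,y}(B_U)_{xy}$. On parent--child pairs $|K^0_{xy}|\ge\rho$, and on the triangle $|K^0_{xy}|\ge\beta^2$, so there the first term dominates. On all other edges $K^0_{xy}=O(1/N)$, while the sum consists of one term or of two equal terms. In particular,
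\begin{equation}\label{eq:signs}
K^{(N)}_{b_ja'}>0,\qquad\sign(K^{(N)}_{xy})=(-1)^{|w|/2}\sign(Z_{ii'}),
\end{equation}
whenever $x$ and $y$ are the copies of a shared word $w$ in unit $i$ of $\cB$ and in unit $i'$ of $\cA$ or $\cA'$.

\subsection{Irrepresentability of the curvature block}

In this subsection $\Delta$ need not be symmetric.

\begin{lemma}\label{lem:base}
Let $\Delta$ be supported on the base graph, let $Y=\Sigma^0\Delta\Sigma^0$, and assume $\mx Y\le1$. Then $|Y_{xy}|\le1-\alpha$ for all distinct non-adjacent $x,y$.
\end{lemma}

\begin{proof}
Since $\Delta$ may be transposed, it suffices to treat each pair in one order. Put $H=G^\top\Delta G$, so that $H_{xy}=g_x^\top\Delta g_y$. By \eqref{eq:small}, $\Omega H\Omega=TYT^\top=Y+o(1)$ entrywise. If $y$ lies in a unit, then $H_{b_jy}=0$, and hence
\begin{equation}\label{eq:HY}
Y_{xy}=H_{xy}+o(1)\quad(x\ne b_1,b_2),\qquad Y_{b_jy}=\beta H_{ay}+o(1).
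\end{equation}
In particular, $|H_{xy}|\le1+o(1)$ for such $y$.

\emph{Step 1: $x$ and $y$ lie in the same unit.}
Assume $|x|\le|y|$, and let $h=g_x-\sum_sG_{sx}g_s$, where $s$ runs over the parents of $y$. The vector $h$ is supported in the unit and vanishes at these parents. The vector $Th$ is supported on $x$ and these parents.

If $y\in\cB$ has even length, let $\mathcal D$ be the set of descendants of its parent. Otherwise let $\mathcal D$ consist of the descendants and the parents of $y$. Then $x\notin\mathcal D$, because $x$ is not adjacent to $y$. Every vertex of $\mathcal D$, other than a parent of $y$, has all its parents in $\mathcal D$. Induction on the length gives $h=0$ on $\mathcal D$. Within the unit, $\Delta g_y$ is supported on $\mathcal D$. Hence $H_{xy}=\sum_sG_{sx}H_{sy}$, which is $o(1)$ by \eqref{eq:small}.

\emph{Step 2: $x$ and $y$ lie in different units.}
If one unit is in $\cA$ and the other in $\cA'$, then $H_{xy}=0$. Otherwise the edges between the two units join exactly the copies of equal words. Let $D_w$ and $H_w$ be the entries of $\Delta$ and $H$ at the two copies of $w$.

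For two outer units, $H_w=D_w+\rho^2\sum_vH_v$, where $v$ runs over the children of $w$. For two inner units, $H_w=D_w+\rho'^2\sum_vH_v$ if $|w|$ is even, and $H_w=D_w+\rho'^2\sum_vD_v$ if $|w|$ is odd. In these cases $|D_w|\le C$.

Now consider an outer and an inner unit, and let $w$ be shared. In the inner unit, $g_w$ vanishes beyond length $|w|+2$. On each of the $N^2$ shared extensions of length $|w|+2$, it equals $\rho'^2$ in the inner unit and $\rho^2$ in the outer unit. Since $N\rho\rho'=2$,
\begin{equation}\label{eq:amp}
H_w=D_w+4\avg_{|v|=|w|+2}D_v,\qquad\text{so}\qquad
D_w=\sum_{j=0}^{L-|w|/2}(-4)^j\avg_{|v|=|w|+2j}H_v .
\end{equation}
The averages are over shared extensions of $w$, and an empty average is zero. Thus $|D_w|\le C4^L$ in all cases.

Let $J_x,J_y$ be the types of $x,y$. If $J_x=J_y$, the two words differ and have no common extension, so $H_{xy}=0$. In general, $g_x$ is constant on the $N^{|J|-|x|}$ extensions of $x$ of a given type $J$, and likewise for $g_y$. At most $N^{|J|-|J_x\cup J_y|}$ words of type $J$ extend both. The Cauchy--Schwarz inequality over the types gives
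\begin{equation}\label{eq:overlap}
|H_{xy}|\le C4^L\sum_v|g_x(v)g_y(v)|\le C4^LN^{-|J_x\triangle J_y|/2}\|g_x\|\|g_y\| .
\end{equation}
For $J_x\ne J_y$ this is at most $C\varepsilon_0$. We fix $\varepsilon_0$ so that it is at most $1/4$.

\emph{Step 3: the remaining pairs.}
Let $y$ be a nonempty word. Then $H_{ay}=\rho\sum_iH_{o_iy}$, where $o_i$ is the empty word of unit $i$ of $\cA$. This is zero for $y\in\cA'$. For $y\in\cB$ we have $|y|\ge3$, so \eqref{eq:overlap} gives $|H_{ay}|\le C4^L/N=o(1)$. For $y\in\cA$, let $y_i$ be its copy in unit $i$. In each unit other than that of $y$ we have $H_{o_iy}=\rho^{|y|}H_{y_iy}$. Hence
\[
|H_{ay}|\le(\rho+N\rho^2)(1+o(1))=\tfrac14+o(1).
\]
The same argument applies to $a'$.

By \eqref{eq:HY}, all pairs considered so far, and the pairs $b_jy$ with $y$ in a unit, satisfy $|Y_{xy}|\le\beta+o(1)\le1-\alpha$. Only $aa'$ remains. No edge joins the supports of $g_a$ and $g_{a'}$, so \eqref{eq:z} gives
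\begin{equation}\label{eq:zero}
z^\top Ye_{a'}=0 .
\end{equation}
Thus $|Y_{aa'}|=\beta|Y_{b_1a'}+Y_{b_2a'}|\le1-\alpha$.
\end{proof}

\begin{lemma}\label{lem:reg}
For every listed clique $U$ and base vertex $y\notin U$, we have $\|(\Sigma^0_{UU})^{-1}\Sigma^0_{Uy}\|_1\le\beta+o(1)$.
\end{lemma}

\begin{proof}
Case (c) follows from \eqref{eq:small}.

In case (a), $U$ has at most one vertex in each unit and at most $N$ vertices in outer units. Vertices $x,y$ in different units have covariance $\rho^{|x|+|y|+2}$ if both are in $\cA$ or both are in $\cA'$, and zero otherwise. Since $|x|\ge1$ on $U$, \eqref{eq:small} gives $\rs{\Sigma^0_{UU}-I}=o(1)$, and $\|\Sigma^0_{Uy}\|_1=o(1)$ for $y$ in a unit. For the other four vertices, $\|\Sigma^0_{Uy}\|_1\le N\rho^2=1/4\le\beta$.

In case (b), we use that the vector in question contains the regression coefficients of $X_y$ on $X_U$. If $y$ is not a descendant of $s$, then $X_y$ and $X_s$ are uncorrelated with the innovations of the children of $s$. The only nonzero coefficient is then $\Sigma^0_{sy}/\Sigma^0_{ss}$. If $y$ is a descendant of $s$, the coefficients are $G_{yx}$ for the children $x$ of $s$. In both situations \eqref{eq:small} gives the bound.
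\end{proof}

We can now verify \eqref{eq:irr} for $K=K^{(N)}$. Let $\Sigma=K^{-1}$, let $\Delta$ be supported on $S$, and let $Y=\Sigma\Delta\Sigma$ satisfy $\mx Y=1$. It suffices to show that $|Y_{xy}|\le1-\alpha$ off $S$. Indeed, the maximum is then attained on $S$, while $Y_{S^c}=\Gamma_{S^cS}\Gamma_{SS}^{-1}Y_S$ for $\Gamma=\Sigma\otimes\Sigma$, and $Y_S$ is arbitrary up to scale.

Let $P$ extend a vector $u$ on the base by $u_{\hat U}=\gamma u_U$. The base block of $Y$ is $\Sigma^0(P^\top\Delta P)\Sigma^0$, and $P^\top\Delta P$ is supported on the base graph. Lemma~\ref{lem:base} therefore covers pairs of base vertices.

For $y\notin\hat U$ we have $\Sigma_{\hat Uy}=\gamma\Sigma_{Uy}$. The rows $\hat U$ of the identity $KY=\Delta\Sigma$ give
\[
(I+B_U)(Y_{\hat Uy}-\gamma Y_{Uy})=(\gamma\Delta_{\hat U\hat U}+\Delta_{\hat UU})\Sigma_{Uy}.
\]
Eliminating $\Delta$ by means of the columns $y\in U$, we obtain
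\[
Y_{\hat Uy}=\gamma Y_{Uy}+(Y_{\hat UU}-\gamma Y_{UU})\,\Sigma_{UU}^{-1}\Sigma_{Uy}.
\]
Let $y\notin U\cup\hat U$. By Lemma~\ref{lem:reg}, $\|\Sigma_{UU}^{-1}\Sigma_{Uy}\|_1$ is at most $\beta+o(1)$ if $y$ is in the base, and at most $\gamma$ if $y$ is a twin. The entries of $Y_{\hat Uy}$ are thus bounded by $\gamma+(1+\gamma)\beta+o(1)\le2\beta=1-\alpha$. Transposition covers the opposite order, and \eqref{eq:irr} follows.

\subsection{Proof of inequality \eqref{eq:key}}

Let $(\lambda,E)$ be compatible with $K^{(N)}$, where $\lambda\le\varepsilon N^{-2}$ and $N\ge\varepsilon^{-2}$. Let $W$ be the base block of $E+\lambda\Pi$, so that $\mx W\le2\lambda$. The matrix $\tilde K=(\Sigma^0+W)^{-1}$ is the Schur complement of $\hat K$ on the base. Each $\hat U$ is attached only to the clique $U$, so $\Delta=\tilde K-K^0$ is supported on the base graph.

\emph{Step 1: an upper bound on $\Delta$.}
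We have $\Sigma^0\Delta=-W(K^0+\Delta)$ and $\rs{K^0}\le C\sqrt N$. Lemma~\ref{lem:col} gives $\rs\Delta\le CN\lambda(\sqrt N+\rs\Delta)$. Since $N\lambda=o(1)$, it follows that $\|\Delta\|\le CN^{3/2}\lambda=o(1)$. As in \eqref{eq:R}, write $W=R-Y$ with $Y=\Sigma^0\Delta\Sigma^0$ and $R=\Sigma^0\Delta\tilde K^{-1}\Delta\Sigma^0$. Then
\begin{equation}\label{eq:Rsmall}
\|R\|\le CN^3\lambda^2\le C\varepsilon N\lambda .
\end{equation}

\emph{Step 2: growth of the bias.}
Let $H=G^\top\Delta G$. On the units, $H$ agrees with $T(R-W)T^\top$. For a shared word $w$, let $\mathbf H_w$ and $\mathbf D_w$ be the $N\times N$ blocks of $H$ and $\Delta$ whose rows are the copies of $w$ in $\cB$ and whose columns are its copies in $\cA$. On edges, $\Pi$ equals the sign of $K^{(N)}$. By \eqref{eq:small}, \eqref{eq:signs}, \eqref{eq:Rsmall} and $\mx E\le\varepsilon\lambda$,
\[
\|\mathbf H_w+\lambda(-1)^{|w|/2}\sign(Z)\|\le C\varepsilon N\lambda .
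\]
The alternating signs here cancel those in \eqref{eq:amp}. Hence
\[
\|\mathbf D_w+\lambda(-1)^{|w|/2}m_w\sign(Z)\|\le C\varepsilon4^LN\lambda,
\qquad m_w=\sum_{j=0}^{L-|w|/2}4^j .
\]
The same holds with $\cA'$ in place of $\cA$.

Define a vector $u$ on $\cB$ to be $-\lambda(-1)^{|w|/2}m_w\rho^{|w|+1}\sign(Z)\one$ on the copies of each shared word $w$, and zero elsewhere. The matrices $\Delta_{\cB\cA}$ and $\Delta_{\cB\cA'}$ are block diagonal in $w$. Therefore $(\Delta g_a)_\cB$ and $(\Delta g_{a'})_\cB$ both lie within distance $C\varepsilon4^LN\lambda$ of $u$. Keeping only the $N^4$ shared words of length four and using \eqref{eq:Z}, we get
\[
\|u\|^2\ge N^4\cdot\lambda^2\,16^{L-2}\rho^{10}\cdot N^3/9\ge c\,(4^LN\lambda)^2 .
\]
The eigenvalues of $\Sigma^0$ lie in $[1/C,C]$, and $4^L\ge\varepsilon_0\sqrt N/4$. We can thus fix $\varepsilon$ so small that
\begin{equation}\label{eq:mainterm}
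(\Delta g_a)_\cB^\top\,\Sigma^0_{\cB\cB}\,(\Delta g_{a'})_\cB\ge c\|u\|^2\ge cN^3\lambda^2 .
\end{equation}

\emph{Step 3: the entry between the roots.}
By \eqref{eq:z} and \eqref{eq:zero},
\[
z^\top We_{a'}=z^\top Re_{a'}=(1-2\beta^2)\,(\Delta g_a)^\top\tilde K^{-1}(\Delta g_{a'}).
\]
Replacing $\tilde K^{-1}$ by $\Sigma^0$ changes this by $O(\|\Delta\|^3)=o(N^3\lambda^2)$. The matrix $\Sigma^0$ has three diagonal blocks, indexed by $\cA\cup\{a,b_1,b_2\}$, $\cB$ and $\cA'\cup\{a'\}$. On the third block, $\Delta g_a$ vanishes. On the first, $\Delta g_{a'}$ is supported on $b_1,b_2$, where its entries are $\Delta_{b_ja'}=Y_{b_ja'}=O(N\lambda)$ by \eqref{eq:Rsmall}. The first block therefore contributes $O(N^{5/2}\lambda^2)$. Together with \eqref{eq:mainterm}, this gives $z^\top We_{a'}\ge cN^3\lambda^2$.

On the other hand, $\Pi_{aa'}\le1$, and $\Pi_{b_ja'}=1$ by \eqref{eq:signs}. Hence
\[
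z^\top We_{a'}\le z^\top Ee_{a'}+\lambda(1-2\beta)=z^\top Ee_{a'}+\alpha\lambda .
\]
This proves \eqref{eq:key} and completes the proof of Lemma~\ref{lem:block}.\qed

\begin{thebibliography}{99}

\bibitem[Friedman et~al.(2008)]{FHT}
J.~Friedman, T.~Hastie and R.~Tibshirani.
Sparse inverse covariance estimation with the graphical lasso.
\emph{Biostatistics}, 9:432--441, 2008.

\bibitem[Graczyk et~al.(2025)]{GKNW}
P.~Graczyk, B.~Ko{\l}odziejek, H.~Nakashima and M.~Wilczy\'nski.
From graphical lasso to atomic norms: high-dimensional pattern recovery.
arXiv:2506.13353, 2025.

\bibitem[Hejn\'y et~al.(2026)]{Hejny}
I.~Hejn\'y, G.~Bonaccolto, P.~Kremer, S.~Paterlini, M.~Bogdan and J.~Wallin.
Asymptotic theory for graphical SLOPE: precision estimation and pattern convergence.
arXiv:2604.12771, 2026.

\bibitem[Li et~al.(2014)]{LSRC}
Y.-H.~Li, J.~Scarlett, P.~Ravikumar and V.~Cevher.
Sparsistency of $\ell_1$-regularized $M$-estimators.
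arXiv:1410.7605, 2014.

\bibitem[Ravikumar et~al.(2011)]{RWRY}
P.~Ravikumar, M.~J.~Wainwright, G.~Raskutti and B.~Yu.
High-dimensional covariance estimation by minimizing $\ell_1$-penalized log-determinant divergence.
\emph{Electron. J. Stat.}, 5:935--980, 2011.

\bibitem[Rothman et~al.(2008)]{Rothman}
A.~J.~Rothman, P.~J.~Bickel, E.~Levina and J.~Zhu.
Sparse permutation invariant covariance estimation.
\emph{Electron. J. Stat.}, 2:494--515, 2008.

\bibitem[Vaiter et~al.(2018)]{VPF}
S.~Vaiter, G.~Peyr\'e and J.~Fadili.
Model consistency of partly smooth regularizers.
\emph{IEEE Trans. Inform. Theory}, 64:1725--1737, 2018.

\bibitem[Vershynin(2018)]{Ver}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem[Yuan and Lin(2007)]{YL}
M.~Yuan and Y.~Lin.
Model selection and estimation in the Gaussian graphical model.
\emph{Biometrika}, 94:19--35, 2007.

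\end{thebibliography}

\end{document}
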